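\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Two simplifications in the classification of\\
4-polytopes and 3-spheres with nine vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firsching showed by computer that there are $316\,014$ combinatorial $3$-spheres
with nine vertices, that $274\,148$ of them bound $4$-polytopes, and that all these
polytopes have rational realizations. We give a short computer-free proof of the
last statement, in the stronger form that rational realizations are dense. We also
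prove that all combinatorial $3$-spheres are generated from the simplicial ones by
a single rule on finite sets, so that no sphere recognition is needed to enumerate
them. The simplification is partial: the two numbers still require computation and
are not rederived here.
\end{abstract}

\section{Introduction}

\subsection{Results}
Altshuler and Steinberg \cite{AS85} classified the $3$-spheres and $4$-polytopes
with eight vertices. Firsching \cite{F20} did the same for nine vertices. He found
$316\,014$ spheres and $274\,148$ polytopes, and deduced from the complete lists
that each of these polytopes has a rational realization. We simplify the generation
of the spheres and the proof of rationality.

Write a sphere $S$ as the list of the vertex sets of its facets. Call two facets
$A\neq B$ an \emph{admissible pair} if $|A\cap B|\geq 3$ and
\begin{equation}\label{eq:rule}
 \Bigl|\,A\cap B\cap\bigcap_{F\in S,\ a,b\in F}F\,\Bigr|\geq 2
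 \qquad\text{for all } a\in A\setminus B,\ b\in B\setminus A.
\end{equation}
An intersection over no facets is the whole vertex set. To \emph{merge} $A$ and $B$
is to replace them by $A\cup B$.

\begin{theorem}\label{thm:spheres}
For every $n$, the combinatorial $3$-spheres with $n$ vertices are exactly the set
systems obtained from simplicial $3$-spheres with $n$ vertices by repeatedly
merging admissible pairs.
\end{theorem}

\begin{theorem}\label{thm:rational}
Let $P\subset\mathbb R^4$ be a $4$-polytope with at most nine vertices or at most
nine facets. Then an arbitrarily small displacement of its vertices makes them
rational and preserves the face lattice.
\end{theorem}

\noindent\textbf{What is not proved.} This falls short of a new proof of
Firsching's main theorems, the two counts. Theorem~\ref{thm:spheres} reduces the
count of spheres to a simpler computation than his, but we have not run it. The
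count of polytopes also needs a decision of polytopality for each sphere, and we
have no replacement for his certificates. Theorems~\ref{thm:spheres}
and~\ref{thm:rational} are proved in full and use no result or data from \cite{F20}.

\subsection{Methods}
The proof in \cite{F20} consists of three computations.
\begin{enumerate}
\item Starting from simplicial spheres, adjacent facets are merged. For each new
candidate the face poset is built and tested for being graded, Eulerian and
interval connected.
\item Oriented matroids are used to show that $41\,866$ spheres are not polytopal
(about 800 CPU-hours).
\item A search finds rational coordinates for all the others (about 2000 CPU-hours).
\end{enumerate}
Theorem~\ref{thm:spheres} replaces the poset and its three tests in the first step
by condition \eqref{eq:rule}. That no sphere is missed comes from one observation:
a facet can be split along any minimal vertex cut of its graph
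(Section~\ref{sec:spheres}).

Rationality depends in \cite{F20} on all three computations. We use none of them.
Seven vectors, or eight vectors whose rank is not four, can be moved to rational
positions without changing their matroid. This can be applied to the vertices of a
polytope, to its facet normals, or to its affine dependencies
(Section~\ref{sec:approx}). Euler's formula then shows that for nine vertices one
of these three choices always works (Section~\ref{sec:nine}).

\subsection{Definitions}
We refer to \cite{G67} for polytopes and to \cite[Sect.~4.7]{BLSWZ} for regular
cell complexes. Cells are closed.

\begin{definition}
A \emph{combinatorial $3$-sphere}, or \emph{sphere} for short, is a finite regular
CW complex homeomorphic to $S^3$ with the \emph{intersection property}: any two
cells meet in a cell, possibly the empty one. Its $3$-cells are \emph{facets} and
its $2$-cells are \emph{ridges}.
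\end{definition}

We use the following standard facts. One cell lies in another if and only if its
vertices do, and every cell is the intersection of the facets containing it. Each
ridge lies in exactly two facets, which are called \emph{adjacent}. The ridges and
facets around an edge form a single cycle. By Steinitz's theorem each facet is
combinatorially a $3$-polytope, so its graph is planar and $3$-connected.

We write $|F|$ for the number of vertices of a cell $F$. Two facets are adjacent
exactly when they share at least three vertices. In particular, no three vertices
lie in three common facets.

\subsection{Previous results}
There are $1296$ simplicial $3$-spheres with nine vertices \cite{AS76}, of which
$1142$ are polytopal \cite{ABS80}. Merging is Firsching's ``untriangulation'',
which is dual to the edge reduction of Engel \cite{E91}. Brinkmann and Ziegler
\cite{BZ} enumerated spheres with small $f$-vectors by another method.
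Condition~\eqref{eq:rule} plays the role that the link condition \cite{DEGN} plays
for edge contractions in triangulations. Related ways of merging cells in regular
complexes appear in \cite{R04} and \cite{CLY}.

The arXiv version of \cite{F20} justifies completeness by the fact that every
sphere can be triangulated. As the recursion stops at non-spheres, one also needs
to know that all intermediate stages can be chosen to be spheres.
Lemma~\ref{lem:split} provides this.

Perles used Gale diagrams to prove that $d$-polytopes with at most $d+3$ vertices
are rational, and to construct a non-rational $8$-polytope with $12$ vertices
\cite{G67}. Our use of affine dependencies is a form of Gale duality. Rationality
of planar configurations of at most eight points is known; see Solymosi
\cite{S24}. We need approximation as well, so we include a proof. Placing elements
with few incidences last is an idea going back to Steinitz; see \cite{RSZ} for
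polytopes and \cite{CL} for matroids. The count of vertex pairs in
Lemma~\ref{lem:count} is in the style of Bayer's quadratic flag vector
inequalities \cite{B87}. We know of no earlier proof of rationality for nine
vertices that avoids the enumeration.

\section{Merging and splitting facets}\label{sec:spheres}

Let $A$ and $B$ be adjacent facets with common ridge $R$. Call a cell \emph{mixed}
if it has a vertex in $A\setminus B$ and a vertex in $B\setminus A$. Since cells
are intersections of facets, \eqref{eq:rule} says:
\begin{center}\emph{every mixed cell contains at least two vertices of $R$.}\end{center}

\begin{lemma}\label{lem:merge}
Merging an admissible pair in a sphere gives a sphere with the same vertices.
\end{lemma}

\begin{proof}
Let $G$ be a mixed cell. Only $R$, $A$ and $B$ contain $R$, so $G\cap R$ is an edge
$e_G$. The proper face $G\cap A$ of $A$ contains $e_G$ and a vertex outside $R$, so
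it is a ridge. The same holds for $G\cap B$, and hence $G$ is a facet. The cells
\[A,\quad R,\quad B,\quad G\cap B,\quad G,\quad G\cap A\]
close up to a cycle around $e_G$. They are therefore the only cells properly
containing $e_G$.

The union $K=A\cup B$ is a $3$-ball. For mixed $G$, the set $G\cap K$ consists of
two discs glued along $e_G$, so it is a disc. Replace $A,B,R$ by the single cell
$K$. For every mixed $G$, replace $G\cap A$, $G\cap B$, $e_G$ by the single cell
$G\cap K$. Call the other old cells \emph{retained}. By the first paragraph,
\begin{equation}\label{eq:retained}
\begin{gathered}
\text{a removed cell lies in at most one retained cell,}\\
\text{and that cell is a mixed facet.}
\end{gathered}
\end{equation}
The boundary of $G\cap K$ uses no edge of $R$, so it consists of retained cells.
In the boundaries of $G$ and $K$, three open cells have been united into the open
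disc of $G\cap K$. Thus we have a regular CW decomposition of $S^3$, with the same
vertices and the required list of facets.

It remains to check the intersection property. By \eqref{eq:retained}, two retained
cells meet in a retained cell. If $\sigma$ is retained and mixed, then
$\sigma\cap K$ is a new cell. If $\sigma$ is retained and has, say, no vertex in
$B\setminus A$, then $\sigma\cap B\subseteq A$. So $\sigma\cap K=\sigma\cap A$,
which is retained by \eqref{eq:retained}. Finally, each new cell other than $K$ is
the intersection of $K$ with a retained cell, so all other intersections reduce to
these cases.
\end{proof}

\begin{lemma}\label{lem:split}
Every non-simplicial sphere arises by merging an admissible pair in a sphere with
the same vertices.
\end{lemma}

\begin{proof}
Let $K$ be a facet with at least five vertices. Its graph $\Gamma$ is planar, hence
not complete. Choose an inclusion-minimal vertex set $Z$ such that $\Gamma-Z$ is
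disconnected. Then $k=|Z|\geq3$, and by minimality each vertex of $Z$ has a
neighbor in each component of $\Gamma-Z$. As $\Gamma$ has no $K_{3,3}$ minor, there
are exactly two components, $U$ and $W$.

\emph{A curve through $Z$.} Take spanning trees of $U$ and $W$, and join each
vertex of $Z$ to each tree by one edge of $\Gamma$. Contracting the trees turns
this subgraph into a plane $K_{2,k}$. So the subgraph divides $\partial K$ into $k$
regions, and $Z$ can be numbered cyclically so that the closure of the $i$th region
meets $Z$ in $\{z_i,z_{i+1}\}$. In particular, a proper face of $K$ contains at
most two vertices of $Z$, and if it contains two, they are consecutive.

Turn around $z_i$ through the $i$th region, from the chosen edge into $U$ to the
chosen edge into $W$. If we meet an edge ending in $Z$, it is $z_iz_{i+1}$, and we
call it $c_i$. Otherwise two successive edges end in $U$ and in $W$. The boundary
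of the ridge between them must pass through $Z$ a second time, necessarily at
$z_{i+1}$. In that case let $c_i$ be a diagonal from $z_i$ to $z_{i+1}$ drawn in
this ridge, and call the ridge \emph{cut}.

The arcs $c_i$ form a simple closed curve $C$. The two chosen edges at $z_i$ leave
$C$ on opposite sides, so $C$ separates $U$ from $W$. By the intersection property,
a proper face of $K$ containing $z_i$ and $z_{i+1}$ contains $c_i$. Hence every
proper face meets $C$ in the empty set, one vertex or one arc $c_i$. It lies on one
side of $C$ unless it is a cut ridge.

\emph{Splitting $K$.} Span $C$ by a disc $R$ that divides $K$ into balls
$A\supset U$ and $B\supset W$. Replace $K$ by $A,B,R$, and each cut ridge by its
two halves and its diagonal. Retain the other cells. This is a regular CW
decomposition of $S^3$ with the same vertices.

A removed cell lies in at most one retained cell, so two retained cells meet in a
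retained cell. For every face $\tau$ of $K$, including $K$, the sets $\tau\cap A$,
$\tau\cap B$ and $\tau\cap R$ are cells, by the description of $C$. Every new cell
has this form, and so does its intersection with any other cell. We have therefore
obtained a sphere.

A mixed cell $\sigma$ of this sphere is retained, and $\sigma\cap K$ is a proper
face of $K$ meeting both $U$ and $W$. This face is a cut ridge, so it contains two
vertices of $R$. Thus $A,B$ is admissible, and merging it restores the original
list of facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Lemma~\ref{lem:merge}, only spheres are produced. Conversely, apply
Lemma~\ref{lem:split} repeatedly to a given sphere. The number of facets grows at
each step and is at most $2^n$, so we reach a simplicial sphere.
\end{proof}

\section{Approximating by rational polytopes}\label{sec:approx}

We shall repeatedly use a fact of linear algebra.
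\begin{itemize}
\item[$(*)$] Let $M_t\to M$ be a sequence of rational matrices of the same rank as
$M$. Then every vector in $\ker M$ is a limit of rational vectors in $\ker M_t$,
and likewise for row spaces.
\end{itemize}
Indeed, these subspaces are rational, and they converge because the rank is
constant. Call a family of $N$ real vectors \emph{small} if $N\leq7$, or if $N=8$
and its rank is not $4$.

\begin{lemma}\label{lem:small}
Let $x_1,\dots,x_N\in\mathbb R^k$ be a small family and let
$y_1,\dots,y_l\in\mathbb R^k$ be arbitrary. There are rational vectors $x_i'$ and
$y_j'$, arbitrarily close to $x_i$ and $y_j$, such that $x_i'\cdot y_j'=0$ whenever
$x_i\cdot y_j=0$.
\end{lemma}

\begin{proof}
It suffices to approximate the matrix $M=(x_1,\dots,x_N)$ by rational matrices with
the same matroid, that is, the same independent sets of columns. The $y_j'$ are
then given by $(*)$.

The row space or the kernel of $M$ has dimension at most $3$. Let $M'$ be a
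$3\times N$ matrix whose rows span this space. The matroid of a matrix depends only
on its row space, and passing to the orthogonal complement dualizes it. So by $(*)$
approximations of $M'$ yield approximations of $M$, and we may assume $k=3$.

We use induction on $N$. A zero vector or a multiple of another vector can be
deleted and put back afterwards. So let the $x_i$ be distinct points of the real
projective plane, and call a line \emph{long} if it contains at least three of
them. Suppose some point lies on at most two long lines. Approximate the other
points by induction. They determine rational approximations of these lines, and by
$(*)$ we can place the last point on them. Collinear triples stay collinear, and
independent sets stay independent under small displacements.

Suppose instead that every point lies on at least three long lines, so
$N\in\{7,8\}$. If four points were on a line, the other long lines through them
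would give eight distinct pairs among the at most four points off that line, which
is impossible. So each long line has three points, and each point lies on exactly
three long lines. This is a configuration $7_3$ or $8_3$, and it is classical that
neither exists in the real projective plane \cite[\S16]{HCV}.
\end{proof}

Let $P$ be a $4$-polytope and let $X$ be the matrix with a column $x_v=(1,v)$ for
each vertex $v$. The \emph{normal} of a facet $F$ is a vector $h_F\in\mathbb R^5$
with $h_F\cdot x_v=0$ for $v\in F$ and $h_F\cdot x_v>0$ otherwise. A
\emph{dependency} is an element of $\ker X$. The dependencies supported on the
vertices of a face $G$ form a space $D_G$ of dimension $|G|-\dim G-1$. Call a facet
\emph{large} if it is not a tetrahedron, and call $P$ \emph{approximable} if the
conclusion of Theorem~\ref{thm:rational} holds for it.

\begin{proposition}\label{prop:criteria}
A $4$-polytope is approximable in each of the following cases.
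\begin{itemize}
\item[(a)] The vectors $x_v$ form a small family, or the normals of the large
facets do.
\item[(b)] There is a vertex $v$ such that the $x_u$ with $u\neq v$ form a small
family, and the normals of the large facets containing $v$ are linearly independent.
\item[(c)] There is a set $\Lambda$ of at most seven dependencies that contains a
basis of $D_F$ for every facet $F$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to find rational matrices $X_t\to X$ in which the columns of each
large facet have rank at most $4$. To see this, scale the columns to have first
entry $1$, and let $P_t$ be the resulting polytope. For large $t$, each facet $F$
of $P$ spans a hyperplane close to its old one, with all other vertices strictly on
one side. So $F$ gives a facet of $P_t$. Conversely, if a vertex set is a facet of
$P_t$ for infinitely many $t$, then a limit of unit normals shows that it lies in a
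facet of $P$. Hence $P_t$ has no other facets for large $t$.

(a) Apply Lemma~\ref{lem:small} to the $x_v$ and the normals of the large facets,
in the appropriate order.

(b) Apply Lemma~\ref{lem:small} to the $x_u$ with $u\ne v$ and the normals of the
large facets. The normals at $v$ remain independent, so $(*)$ gives a rational
vector near $x_v$ orthogonal to them.

(c) Let the columns of $Y$ be a basis of $\ker X$, and write $\lambda=Yu_\lambda$
for $\lambda\in\Lambda$. Apply Lemma~\ref{lem:small} to the $u_\lambda$ and the
rows of $Y$. This gives rational matrices $Y_t\to Y$, and vectors
$\lambda_t\to\lambda$ in the column space of $Y_t$ that vanish wherever $\lambda$
does. As $Y$ has full column rank, $(*)$ gives rational $X_t\to X$ with $X_tY_t=0$.
For large $t$, each facet $F$ supports $|F|-4$ independent vectors
$\lambda_t\in\ker X_t$. So its columns have rank at most $4$.
\end{proof}

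\section{Proving rationality}\label{sec:nine}

Let $P$ be a $4$-polytope with nine vertices. An \emph{inner diagonal} of a facet
$F$ is a pair of its vertices lying in no proper face of $F$. Let $i(F)$ be their
number, and put
\[w(F)=\tfrac12|F|(|F|-3)+i(F).\]

\begin{lemma}\label{lem:count}
Every vertex lies in at most six large facets, and $\sum_F w(F)\leq54$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree $d$. For a facet $F\ni v$, let $d_F$ be the degree of
$v$ in $F$, and let $i_v(F)$ count the inner diagonals of $F$ at $v$. Euler's
formula for the vertex figure reads
\[\sum_{F\ni v}(d_F-2)=2d-4.\]
Each of the $8-d$ non-neighbors of $v$ shares at most two facets with $v$, and only
one if the pair is an inner diagonal. Hence
\[\sum_{F\ni v}\bigl(|F|-1-d_F+i_v(F)\bigr)\leq 16-2d.\]
Adding gives $\sum_{F\ni v}(|F|-3+i_v(F))\leq12$. This proves the first claim, and
summing over $v$ proves the second.
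\end{proof}

For a facet $F$, summing over its ridges $R$, put
\[r(F)=\sum_{R\subset F}(|R|-3),\qquad
\gamma(F)=r(F)+2\bigl(|F|-4-\min\{r(F),2\}\bigr).\]

\begin{lemma}\label{lem:generators}
Some set of at most $\frac12\sum_F\gamma(F)$ dependencies contains a basis of $D_F$
for every facet $F$.
\end{lemma}

\begin{proof}
Choose a basis of $D_R$ for each ridge $R$. This takes $\frac12\sum_F r(F)$
vectors. No two of them are proportional, since distinct ridges share at most two
vertices. So the $r(F)$ vectors chosen for the ridges of $F$ span a space of
dimension at least $\min\{r(F),2\}$. At most $|F|-4-\min\{r(F),2\}$ further vectors
are needed to span $D_F$.
\end{proof}

By Euler's formula, $F$ has $3|F|-6-r(F)$ edges and $2|F|-4-r(F)$ ridges. It has at
least $\frac32|F|$ edges, so $r(F)\leq\frac32|F|-6$. If $r(F)\leq1$, its only
non-edges that are not inner diagonals are the $2r(F)$ diagonals of a
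quadrilateral. This gives the following values.
\[
\begin{array}{c|c|cc|cccc|c|c}
|F|      &4&5&5&6 &6 &6     &6     &7      &8\\
r        &0&0&1&0 &1 &2     &3     &\leq4  &\leq6\\\hline
w        &2&6&5&12&11&\geq9 &\geq9 &\geq14 &\geq20\\
\gamma   &0&2&1&4 &3 &2     &3     &\leq6  &\leq10\\\hline
w-\gamma &2&4&4&8 &8 &\geq7 &\geq6 &\geq8  &\geq10
\end{array}
\]
The two columns with five vertices are the triangular bipyramid and the square
pyramid.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By polarity about a rational interior point, it suffices to treat polytopes with at
most nine vertices. For at most eight, Proposition~\ref{prop:criteria}(a) applies,
since the $x_v$ have rank $5$. So let $P$ have nine vertices, $m$ large facets and
$s$ tetrahedral facets, and let $P^*$ be a polar of $P$. A set of normals is
linearly independent exactly when the corresponding vertices of $P^*$ are affinely
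independent.

By Lemma~\ref{lem:generators} and Proposition~\ref{prop:criteria}(c), we may assume
$\sum_F\gamma(F)\geq16$. Then Lemma~\ref{lem:count} and the table give
\begin{equation}\label{eq:budget}
4m+2s\leq\sum_F\bigl(w(F)-\gamma(F)\bigr)\leq38.
\end{equation}
So $m\leq9$. If $m\leq7$, Proposition~\ref{prop:criteria}(a) applies.

\medskip\noindent\emph{Eight large facets.} Here $s\leq3$. We show that the eight
normals have rank $5$, so that (a) applies again. Otherwise the corresponding eight
vertices of $P^*$ lie in a hyperplane $H$. The other $s$ vertices of $P^*$ have
degree $4$. A vertex that does not maximize a linear function has a neighbor with a
larger value. So if an open side of $H$ contains a vertex, it contains a neighbor
of each of the eight, and hence at least two vertices. As $s\leq3$, only one side
is occupied, and $H$ supports $P^*$. Then the eight large facets of $P$ share a
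vertex, contrary to Lemma~\ref{lem:count}.

\medskip\noindent\emph{Nine large facets.} Now \eqref{eq:budget} gives $s\leq1$ and
$w(F)-\gamma(F)\leq6$ for all $F$. A facet $F$ with more than five vertices would
therefore have $|F|=6$ and $r(F)=3$, and thus five ridges. Three of the other large
facets would not be adjacent to $F$. Each of them would have at most two vertices
in $F$, and so contain all three vertices outside $F$. This is impossible.

Hence all nine large facets have five vertices. Since $\sum_F\gamma(F)\geq16$, at
least seven are bipyramids and at most two are square pyramids. In particular, at
most one ridge is not a triangle.

We claim that some vertex lies in at most four large facets. If not, each vertex
lies in exactly five, as there are $45$ incidences. Let $F$ be a bipyramid not
adjacent to a tetrahedron; there are at least $7-4=3$ of these. The sum of
$|F\cap F'|$ over the other eight large facets $F'$ is $5\cdot4=20$. The six
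neighbors of $F$ contribute $18$. The remaining two both meet $F$, since $5+5>9$,
so each meets it in one vertex. They therefore both contain the four vertices
outside $F$, which must form a quadrilateral ridge. Three choices of $F$ give three
such ridges, a contradiction.

Let $v$ lie in at most four large facets. We check that their normals are
independent. For at most three this holds because no three vertices of $P^*$ are
collinear. Suppose there are four and they are dependent. The facet of $P^*$ dual
to $v$ has at most five vertices, four of them coplanar. So it is a square pyramid
whose apex corresponds to a tetrahedron of $P$. This tetrahedron would have four
ridges through $v$, which is absurd.

Finally, the eight vectors $x_u$ with $u\neq v$ have rank $5$, since no facet has
eight vertices. So Proposition~\ref{prop:criteria}(b) applies.
\end{proof}

\section{Applications}

\subsection{Counting spheres}
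A simplicial $3$-sphere with nine vertices and $f_1$ edges has $f_1-9\leq27$
facets. Let $\mathcal T_k$ be the set of types with $k$ facets in the list of
\cite{AS76}. Put $\mathcal L_{28}=\varnothing$, and for $k=27,26,\dots,5$ put
\[
\mathcal L_k=\mathcal T_k\cup
\bigl\{(S\setminus\{A,B\})\cup\{A\cup B\}\ :\
S\in\mathcal L_{k+1},\ A,B\in S\text{ admissible}\bigr\},
\]
with set systems taken up to relabeling. By Theorem~\ref{thm:spheres},
$\mathcal L_k$ is exactly the set of types of spheres with nine vertices and $k$
facets. Firsching's count of spheres is thus equivalent to
$\sum_k|\mathcal L_k|=316\,014$. We have not evaluated this sum.

For six vertices the rule can be run by hand. Note that an admissible pair has no
edge between $A\setminus B$ and $B\setminus A$. There are two simplicial spheres.
The join of two $3$-cycles has a complete graph and allows no merge. The other is
the suspension of the boundary of a tetrahedron $1234$, with apices $p$ and $q$. Up
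to symmetry its only admissible pair is $p123,q123$. After that merge the only one
is $p124,q124$. In the resulting sphere the non-edges $pq$ and $12$ lie in the
ridge $pq12$. A further merge would need a facet containing exactly three vertices
of this ridge, and there is none. We obtain the known number of four spheres.

\subsection{Counting polytopes}
By Theorem~\ref{thm:rational}, every type of $4$-polytope with nine vertices is the
convex hull of nine points of $\mathbb Z^4$. This is now known before any sphere is
listed or excluded, but it does not tell us which spheres are polytopal. One might
hope to shorten that step by discarding non-polytopal spheres as soon as they
appear in the recursion. This would lose polytopes already for eight vertices. Our
example is singled out in \cite{RSZ} because its realization space does not have
the expected dimension.

\begin{proposition}
The boundary of the bipyramid over a triangular prism does not arise by a merge
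from any polytopal sphere.
\end{proposition}

\begin{proof}
Let $Q_1,Q_2,Q_3$ be the quadrilaterals of the prism and $p,q$ the apices. The
large facets are the pyramids $pQ_i$ and $qQ_i$. Suppose a polytope has the same
facets, except that $pQ_1$ is replaced by two facets $A,B$ with union $pQ_1$. The
ridges $Q_2$ and $Q_3$ share an edge, so the six vertices of the prism lie in a
hyperplane. It differs from the hyperplane of the facet $qQ_1$, which contains only
five vertices. Both contain $Q_1$, so $Q_1$ is planar. Then $A$ and $B$ lie in one
hyperplane, a contradiction.
\end{proof}

\end{document}
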